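\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\pd}{\operatorname{PD}}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{rk}[definition]{Remark}

\title{Packing stability in dimension four, from ellipsoids alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buse, Hind and Opshtein proved that volume is the only obstruction to embedding
sufficiently small open balls, of arbitrary sizes, into a closed symplectic
$4$-manifold.

We give a short proof. Using two shears and a handle of a Donaldson divisor, we fill
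the manifold by finitely many ellipsoids between which volume can be exchanged.
Ellipsoids are then the only domains that have to be packed.
\end{abstract}

\section{Introduction}

Biran \cite{Bir97,Bir99} showed that a closed symplectic $4$-manifold with rational
symplectic class is filled by $N$ equal balls as soon as $N$ is large. Buse, Hind and
Opshtein \cite{BHO} removed the rationality assumption and allowed balls of different
sizes. The purpose of this note is to give a simpler proof of their theorem.

Closed manifolds are assumed connected, $\hra$ denotes a symplectic embedding, and
$\vol=\frac12\int\om^2$. The open ellipsoid
$$E(c,d)=\{(z,w)\in\C^2 \mid \pi|z|^2/c+\pi|w|^2/d<1\}$$
has volume $cd/2$, and $B(\lambda)=E(\lambda,\lambda)$ is the open ball of capacity
$\lambda$.

\begin{definition}
We say that $M$ has strong packing stability if there is a $\lambda>0$ such that
$B(\lambda_1)\sqcup\dots\sqcup B(\lambda_n)\hra M$ whenever all $\lambda_j<\lambda$ and
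$\frac12\sum\lambda_j^2\le\vol M$. Equality of volumes is allowed.
\end{definition}

\begin{thm}[Buse--Hind--Opshtein]\label{thm:main}
Every closed symplectic $4$-manifold has strong packing stability.
\end{thm}

Opshtein \cite{Op13} showed that such a manifold is filled by finitely many ellipsoids,
and an earlier theorem of McDuff \cite{McD11} tells us which balls fit into an
ellipsoid. This is not enough, because a given family of balls need not split into
groups having exactly the volumes of these ellipsoids. In \cite{BHO} the difficulty is
overcome by means of additional adjustable pieces, the pseudo-balls, for which a packing
theorem must then be proved. We show instead, by an elementary construction, that the
ellipsoids themselves can be adjusted.

\begin{thm}\label{thm:flex}
For every closed symplectic $4$-manifold $M$ there are numbers $a_0,\dots,a_l>0$ and
nonempty open intervals $I_1,\dots,I_l\subset(0,\infty)$ with the following property.
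For any $v_1\in I_1,\dots,v_l\in I_l$, the number $v_0=\vol M-v_1-\dots-v_l$ is
positive and
$$\bigsqcup_{i=0}^l E(2v_i/a_i,\,a_i)\hra M.$$
\end{thm}

\paragraph{Related work.}
Filling a manifold by flowing out of a divisor goes back to Biran \cite{Bir01} and
Opshtein \cite{Op07,Op13}. From \cite{BHO} we keep the idea of exchanging volume at the
crossings of the divisor, and the final grouping of the balls. Our shears are in the
tradition of Traynor \cite{Tra}, Schlenk \cite{Sch} and the distorted diamonds of
Latschev, McDuff and Schlenk \cite{LMS}. Guth \cite{Gut} already used a handle as a source
of flexibility for symplectic embeddings. Slices of polygons play a similar role in Ito's
estimates of Seshadri constants \cite{Ito14}. See also the recent algebraic counterpart
of Biran's theorem \cite{OAI,Ito26}, which concerns equal weights on projective
varieties.

There are two later developments that we do not use. Cristofaro-Gardiner \cite{CG}
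extended the inflation method to all convex toric targets, which include the
pseudo-balls. Edtmair \cite{Edt} filled any compact connected symplectic $4$-manifold
with smooth boundary by one ellipsoid, up to an arbitrarily small volume, by a much longer
argument based on Banyaga's work on Hamiltonian diffeomorphism groups.

\paragraph{Methods and plan of the paper.}
Besides standard normal forms, we quote two theorems, both older than \cite{BHO}. The
first is the existence of singular polarizations \cite{Op13}, which is also the starting
point there. The second is McDuff's criterion for embeddings into an ellipsoid
\cite{McD11}, a numerical form of her results in \cite{McD09}, on which \cite{BHO} builds
as well. Holomorphic curves and inflation enter only through this criterion. We need no
pseudo-balls, no packings in special position with respect to a curve, and no continuity
properties of weight sequences.

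Section \ref{sec:ell} deduces the following from McDuff's criterion by counting lattice
points, much as in \cite{BH}.

\begin{lemma}\label{le:ell}
If $\lambda_j\le\frac14\min(c,d)$ for all $j$ and $\sum\lambda_j^2\le cd$, then
$\bigsqcup_{j=1}^n B(\lambda_j)\hra E(c,d)$.
\end{lemma}

Theorem \ref{thm:flex} rests on two further lemmas. Angles take values in $S^1=\R/\Z$.
For an open set $\Omega\subset\R^2$ we give $\Omega\times\T^2$ the form
$dx\wedge d\theta+dy\wedge d\varphi$, so that its volume is the area of $\Omega$.

\begin{lemma}\label{le:quad}
Let $A,a>0$, and let either $b>0$ and $0<t<a$, or $b=t=0$. Let $Q$ be the open polygon
with vertices $(-A,0)$, $(0,0)$, $(b,t)$, $(0,a)$. Then $E(A+b,a)\hra Q\times\T^2$, and
the two volumes are equal.
\end{lemma}

The diagonal of $Q$ from $(0,0)$ to $(0,a)$ is vertical, and the proof depends on this.
The last lemma will let us arrange it, for pieces of the following kind.

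\begin{definition}\label{def:cone}
Let $S$ be a closed surface minus finitely many (possibly zero) disjoint closed discs,
with an area form $\sigma$ of finite area. Let $P\to S$ be a principal circle bundle with
a connection form $\alpha$ such that $d\alpha=-\sigma$. Let $F:S\to[0,a)$ be continuous.
Assume either that $F=0$, or that $F$ vanishes outside a collar $[0,1)\times S^1$ of one
end of $S$ and is an increasing function of the first coordinate on that collar.
Regarding $F$ as a function on $P$, we call
$$W=\{(y,q)\in\R\times P\mid F(q)<y<a\},\qquad
\om=d\big((y-a)\alpha\big)=dy\wedge\alpha+(a-y)\sigma,$$
a cone of height $a$ over $S$. Its profile is the function
$f(y)=(a-y)\int_{\{F<y\}}\sigma$.
\end{definition}

\begin{lemma}\label{le:handle}
If $S$ has positive genus then, for every real $\kappa$, the cone $W$ has an open subset
of full volume symplectomorphic to $\Omega_\kappa\times\T^2$, where
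$$\Omega_\kappa=\{(x,y)\mid 0<y<a,\ \ 0<x+\kappa(a-y)<f(y)\}.$$
\end{lemma}

Lemmas \ref{le:quad} and \ref{le:handle} are proved in section \ref{sec:soft}. In section
\ref{sec:dec} we cut $M$ into cones and obtain Theorem \ref{thm:flex}. Theorem
\ref{thm:main} follows in section \ref{sec:end}.

\section{Ball packings of ellipsoids}\label{sec:ell}

Let $N_0(c,d)\le N_1(c,d)\le\cdots$ be the numbers $pc+qd$, for integers $p,q\ge0$,
listed with repetitions. We use the following case of \cite[Proposition 3.5]{McD11}.

\begin{thm*}[McDuff]
We have $\bigsqcup_{j=1}^n B(\lambda_j)\hra E(c,d)$ if and only if
$$\sum_j N_{k_j}(\lambda_j,\lambda_j)\le N_{k_1+\dots+k_n}(c,d)
\qquad\text{for all integers }k_1,\dots,k_n\ge0.$$
\end{thm*}

\begin{proof}[Proof of Lemma \ref{le:ell}]
We have $N_{k_j}(\lambda_j,\lambda_j)=m_j\lambda_j$ for an integer $m_j\ge0$ with
$m_j^2+m_j\le2k_j$. Put $k=\sum k_j$ and $s=\sum m_j\lambda_j$. We may assume $s>0$.
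Cauchy--Schwarz gives $s^2\le cd\sum m_j^2$, and the bound on the capacities gives
$s\le\frac14\min(c,d)\sum m_j$. Hence
$$k\ \ge\ \frac{s^2}{2cd}+\frac sc+\frac sd .$$
Now count the pairs $(p,q)$ with $pc+qd<s$. At most $s^2/(2cd)$ of them have $p,q\ge1$,
because their squares $[p-1,p]\times[q-1,q]$ lie in a triangle of that area. Fewer than
$s/c+s/d+1$ lie on the axes. There are thus at most $k$ such pairs, which means that
$N_k(c,d)\ge s$.
\end{proof}

\section{Fillings of quadrilaterals and cones}\label{sec:soft}

\subsection{Two shears: proof of Lemma \ref{le:quad}}

Put $m=t/b$, or $m=0$ if $b=0$, and let $G(x)=\max(0,mx)$. The vertical shear
$(x,v)\mapsto(x,v+G(x))$ maps the triangle
$$\Delta=\{(x,v)\mid 0<v<a,\ \ -A(1-v/a)<x<b(1-v/a)\}$$
onto $Q$. In turn, $\Delta$ is a horizontal shear of the moment triangle of
$E=E(A+b,a)$. Each shear lifts to a symplectic map once the appropriate angle has been
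cut open.

To cut an angle open we use Traynor's map \cite{Tra}, \cite[\S3.1]{Sch}. In the
half-strip $(0,\infty)\times(0,1)$ choose a smooth family of nested loops, first
concentric circles and then rounded rectangles, such that the loop enclosing area $r$
lies in $(0,r+1)\times(0,1)$. Action-angle coordinates for these loops give an
area-preserving embedding $\psi=(\psi^1,\psi^2)$ of $\C$ into the half-strip with
$\psi^1(z)<\pi|z|^2+1$. The area-preserving embeddings
$$\psi_\eps(z)=\big(\eps\,\psi^1(z/\sqrt\eps),\ \psi^2(z/\sqrt\eps)\big)$$
depend smoothly on $\eps>0$, and their first component lies in $(0,\pi|z|^2+\eps)$. We
also smooth $G$ to $G_\eps(x)=\frac12\big(mx+\sqrt{m^2x^2+\eps^2}\big)$, which satisfies
$G\le G_\eps\le G+\eps$.

As $\eps\to0$, the ellipsoids
$$E_\eps=\Big\{\frac{\pi|z|^2+\eps}{A+b}+\frac{\pi|w|^2+2\eps}{a}<1\Big\}$$
exhaust $E$. Given $(z,w)\in E_\eps$, put $R=\pi|w|^2+2\eps$ and define successively
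\begin{align*}
(u,\vartheta)&=\psi_\eps(z), & x&=u-A(1-R/a), & w'&=e^{-2\pi iA\vartheta/a}\,w,\\
(v,\varphi)&=\psi_\eps(w'), & y&=v+G_\eps(x), & \theta&=\vartheta-G_\eps'(x)\,\varphi .
\end{align*}
The shears $(u,\vartheta,w)\mapsto(x,\vartheta,w')$ and
$(x,\vartheta,v,\varphi)\mapsto(x,\theta,y,\varphi)$ are symplectic: the extra terms are
$\pm\frac Aa\,dR\wedge d\vartheta$ in the first and $\pm G_\eps'\,dx\wedge d\varphi$ in
the second, and they cancel. Since $\vartheta,\varphi\in(0,1)$, the map
$\Psi_\eps(z,w)=(x,y,\theta,\varphi)$ remains injective when $\theta$ and $\varphi$ are
reduced modulo $1$.

On $E_\eps$ we have $0<u<(A+b)(1-R/a)$, that is, $(x,R)\in\Delta$. Moreover
$0<y-G(x)\le v+\eps<R$. Hence $(x,y-G(x))\in\Delta$, so $(x,y)\in Q$. We have obtained a
smooth family of symplectic embeddings $\Psi_\eps:E_\eps\to Q\times\T^2$.

It remains to pass to the limit, in the usual way \cite{McD91,PV}. Let
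$\eps_n=2^{-n}\eps_0$ with $\eps_0$ small, and let $K_n$ be the closure of $E_{2\eps_n}$.
On the simply connected set $E_{\eps_n}$, the isotopy $\Psi_\eps$,
$\eps\in[\eps_{n+1},\eps_n]$, is generated by a Hamiltonian. Cutting it off gives a
symplectomorphism $g_n$ of $Q\times\T^2$ with $g_n\circ\Psi_{\eps_{n+1}}=\Psi_{\eps_n}$
on $K_n$. The embeddings $g_1\circ\dots\circ g_{n-1}\circ\Psi_{\eps_n}|_{K_n}$ extend one
another, and together they embed $E$. \qed

\subsection{Using a handle: proof of Lemma \ref{le:handle}}

\paragraph{Step I: a loop with period $\kappa$.}
As $S$ has positive genus, it contains embedded loops $\gamma,\gamma'$ which avoid the
collar and cross transversally at a single point. In particular $\gamma$ does not
separate $S$. Orient $\gamma$ and lift it to a loop $\tilde\gamma$ in $P$. On a thin
annulus around $\gamma'=\{u'=0\}$, write $\sigma=du'\wedge d\theta'$, and let
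$X=\chi(u')\,\partial_{\theta'}$ for a bump function $\chi\ge0$. Move $\gamma$ by the
flow of $X$, and $\tilde\gamma$ by the flow of its horizontal lift. Then
$\int_{\tilde\gamma}\alpha$ changes at the rate
$$-\int_\gamma\iota_X\sigma=\int_\gamma\chi(u')\,du'=\pm\int_\R\chi ,$$
which is a nonzero constant. We may therefore assume that
$\int_{\tilde\gamma}\alpha=\kappa$.

\paragraph{Step II: cutting $S$ into a cylinder.}
Set the collar aside and cut along $\gamma$. The surface stays connected. Of the two new
boundary circles, keep the name $\gamma$ for the one whose orientation is opposite to the
boundary orientation. Cutting along finitely many disjoint arcs that miss this circle, we
obtain an annulus $(0,1)\times S^1$, with coordinates $(u,\theta)$, bounded by $\gamma$
at $u=0$. Continue the arcs which end on the collar straight across it, and attach the
resulting strips again. This identifies an open subset of full area in $S$ with
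$$C=\big((0,1)\times S^1\big)\cup\big([1,2)\times J\big)\subset\R\times S^1,$$
where $J$ is a finite union of open intervals, empty if there is no collar. Here
$du\wedge d\theta$ is a positive multiple of $\sigma$, and $F$ is nondecreasing in $u$
and zero for $u<1$. Extend $\tilde\gamma$ to a section of $P$ over $C$.

\paragraph{Step III: action-angle coordinates.}
Let $V$ be the part of $W$ over $C$. It has full volume, and it is a circle bundle over
the open set $U=\{(y,u,\theta)\in\R\times C\mid F(u,\theta)<y<a\}$. For fixed
$(y,\theta)\in(0,a)\times S^1$, the admissible values of $u$ form an open interval
containing $(0,1)$. Multiply $\partial_u$ by a positive function so that it becomes
complete on $U$, and let $\rho$ be the flow time from $\{u=\frac12\}$. Then
$(y,\rho,\theta)$ identifies $U$ with $(0,a)\times\R\times S^1$, so
$$(y,\rho):V\longrightarrow(0,a)\times\R$$
is a torus bundle. Its fibres are Lagrangian, because they are tangent to the generator
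$\xi$ of the circle action and $\iota_\xi\om=-dy$.

The base is contractible, so there are global action-angle coordinates \cite{Dui}. Up to
constants, the actions are the periods of $(y-a)\alpha$. The orbit of $\xi$ gives the
action $y$. The $\theta$-circle, lifted by our section, gives by Stokes' theorem
$$x(y,\rho)=-\kappa(a-y)+(a-y)\int_{C(y,\rho)}\sigma ,$$
where $C(y,\rho)\subset C$ is the annulus between $\gamma$ and that circle. The last
integral has positive derivative in $\rho$, and runs from $0$ to $\int_{\{F<y\}}\sigma$.
Hence $(x,y)$ maps the base diffeomorphically onto $\Omega_\kappa$, and $V$ is
symplectomorphic to $\Omega_\kappa\times\T^2$. \qed

\section{Ball packings of closed symplectic $4$-manifolds}

\subsection{Decomposition into cones: proof of Theorem \ref{thm:flex}}\label{sec:dec}

We start from \cite[Theorem 2]{Op13}, in the form given by its proof in \S5 of that
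paper.

\begin{thm*}[Opshtein]
A closed symplectic $4$-manifold $(M,\om)$ contains closed embedded symplectic surfaces
$\Sigma_0,\dots,\Sigma_l$, meeting transversally and positively and without triple
points, such that
$$[\om]=\sum a_i\pd[\Sigma_i],\qquad a_i>0 .$$
They are Donaldson divisors: $\pd[\Sigma_i]=k[\om_i]$, where the rational symplectic
forms $\om_i$ can be taken arbitrarily close to $\om$, and then $k$ arbitrarily large.
\end{thm*}

Such divisors are connected \cite{Don}. Each $\Sigma_i$ meets $\Sigma_0$, since
$[\om_i]\cdot[\om_0]>0$. Each has positive genus, since adjunction gives
$2g_i-2=k^2[\om_i]^2-k\,c_1\cdot[\om_i]>0$ for large $k$.

After a small perturbation the intersections are $\om$-orthogonal \cite[Lemma 2.3]{Gom},
and $D=\bigcup\Sigma_i$ has a standard plumbed neighbourhood \cite[\S3.1]{Op13}. Thus,
for small $\delta>0$, each $\Sigma_i$ has a tubular neighbourhood $U_i$ on which the
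rotation of the fibres is a Hamiltonian circle action. We denote its generator by
$\xi_i$ and its moment map by $y_i:U_i\to[0,2\delta a_i)$, so that
$\iota_{\xi_i}\om=-dy_i$ and $\Sigma_i=\{y_i=0\}$. No three of the $U_i$ meet, and each
component of $U_i\cap U_j$ is a standard bidisc on which
$(y_i,y_j)=(\pi|z|^2,\pi|w|^2)$.

\paragraph{Step I: a Liouville flow.}
This step is standard \cite{Op13,BSV}. Let $\alpha_i$ be the angular form on
$U_i\setminus\Sigma_i$ of a unitary connection on the normal bundle, and let
$\chi_i=\chi_i(y_i)$ be a cut-off function equal to $1$ near $\Sigma_i$. Then
$-d(\chi_i\alpha_i)$ extends to a closed form on $M$ representing $\pd[\Sigma_i]$. So on
$M\setminus D$ we have $\om=d\beta$, where $\beta+\sum a_i\chi_i\alpha_i$ is smooth on
$M$. The period of $\beta$ on a small orbit of $\xi_i$ tends to $-a_i$ as the orbit
shrinks.

Since $\mathcal L_{\xi_i}\beta=d(\beta(\xi_i)-y_i)$, the average of $\beta$ under the
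flow $\phi_i^s$ of $\xi_i$ is $\beta+dh_i$, where
$$h_i=\int_0^1(1-s)\,\big(\beta(\xi_i)-y_i\big)\circ\phi_i^s\,ds .$$
Replace $\beta$ by $\beta+d(\chi_ih_i)$, for $i=0,\dots,l$ in turn. The actions commute
and preserve each other's moment maps, so no step destroys the invariance already
obtained. After shrinking $\delta$, the form $\beta$ is $\xi_i$-invariant on
$U_i\setminus D$. Then $\beta(\xi_i)-y_i$ is constant, and the periods show that
$\beta(\xi_i)=y_i-a_i$.

Define $Z$ by $\iota_Z\om=\beta$, let $\Phi^s$ be its flow on $M\setminus D$, and put
$r_i=1-y_i/a_i$ on $U_i$. As $dy_i(Z)=\beta(\xi_i)=y_i-a_i$, we have
\begin{equation}\label{eq:flow}
r_i\circ\Phi^s=e^s r_i
\end{equation}
along trajectories in $U_i$. In particular $\Phi^s$ is defined for all $s\le0$. Let
$K=M\setminus\bigcup\{r_i>1-\delta\}$. The trajectories contained in $K$ form a null set,
because they lie in $\Phi^{-s}(K)$, of volume $e^{-2s}\vol K$, for every $s>0$. By
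\eqref{eq:flow}, every other trajectory crosses $\partial K$ exactly once.

\paragraph{Step II: adjustable cones.}
Up to finitely many tori, $\partial K$ is the disjoint union of the faces
$$Y_i=\{r_i=1-\delta\}\setminus\bigcup_{j\ne i}\{r_j\ge1-\delta\}.$$
For each $i\ge1$ choose one bidisc $B_i$ of $U_0\cap U_i$ and a parameter
$\tau_i\in(0,\delta)$. By \eqref{eq:flow}, the ratio $\varrho=r_0/r_i$ is constant along
trajectories in $B_i$. We transfer those with $1\le\varrho<1+\tau_i$ to the $i$th face,
by setting
\begin{align*}
P_i&=Y_i\cup\{q\in B_i\mid r_i=1-\delta,\ 1\le\varrho<1+\tau_i\}\qquad(i\ge1),\\
P_0&=Y_0\setminus\bigcup_{i\ge1}\{q\in B_i\mid\varrho\le1+\tau_i\}.
\end{align*}
Since $\tau_i<\delta$, the transferred trajectories cross both $\{r_0=1-\delta\}$ and
$\{r_i=1-\delta\}$ inside $B_i\setminus D$. Let $W_i$ be the union of the trajectories
through $P_i$. Each trajectory meets $\bigsqcup P_i$ at most once, and transversally. The
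$W_i$ are therefore disjoint open sets, and they cover $M$ up to a null set.

Each $P_i$ is a circle bundle over a surface $S_i$, obtained from $\Sigma_i$ by removing
disjoint closed discs. The form $\alpha=-\beta|_{P_i}/((1-\delta)a_i)$ is a connection
form, and $\sigma=-d\alpha$ is the reduced symplectic form divided by $(1-\delta)a_i$.
The map $(s,q)\mapsto\Phi^s(q)$, $q\in P_i$, pulls $\beta$ back to
$$e^s\beta|_{P_i}=(y-a_i)\alpha,\qquad\text{where }y=a_i-(1-\delta)a_ie^s .$$
For $s\ge0$ we have $y=y_i$, and a trajectory ends when the largest of the $r_j$ reaches
$1$. On a trajectory through $Y_i$ the largest is $r_i$, so it ends at $y=0$. On a
transferred trajectory the largest is $r_0$, so it ends at $y=a_i(1-1/\varrho)$.

Hence $W_i$ is a cone of height $a_i$ over $S_i$, in the sense of Definition
\ref{def:cone}. For $i=0$ we have $F=0$. For $i\ge1$ we have $F=a_i(1-1/\varrho)$ on the
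collar $\{1\le\varrho<1+\tau_i\}$, and $F=0$ elsewhere.

\paragraph{Step III: one ellipsoid in each cone.}
Let $i\ge1$. On the collar the reduced form is $dy_0\wedge d\theta_0$, where $\theta_0$
is the angle conjugate to $y_0=a_0(1-(1-\delta)\varrho)$. So the part
$\{1\le\varrho<1+\tau\}$ has $\sigma$-area $\tau a_0/a_i$. The condition $F<y$ reads
$\varrho<1+y/(a_i-y)$ there. The profile of $W_i$ is therefore
$$f(y)=A_i\Big(1-\frac y{a_i}\Big)+\frac{a_0}{a_i}\min\big\{y,\ \tau_i(a_i-y)\big\},$$
where $A_i=a_i\int_{Y_i/S^1}\sigma$ does not depend on the parameters. Apply Lemma
\ref{le:handle} with $\kappa=A_i/a_i$. Then $\Omega_\kappa$ is the quadrilateral with
vertices
$$(-A_i,0),\quad(0,0),\quad(b_i,t_i)=\frac{\tau_i}{1+\tau_i}\,(a_0,a_i),\quad(0,a_i).$$
By Lemma \ref{le:quad}, the ellipsoid $E(A_i+b_i,a_i)$ embeds in $W_i$ with full volume.
This volume $v_i=a_i(A_i+b_i)/2$ depends only on $\tau_i$, and sweeps out an open
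interval $I_i$ as $\tau_i$ runs through $(0,\delta)$.

The cone $W_0$ has the remaining volume $v_0>0$. Its profile is $A(1-y/a_0)$, where
necessarily $A=2v_0/a_0$. The same two lemmas, with $\kappa=A/a_0$ and $b=t=0$, give
$E(2v_0/a_0,a_0)\hra W_0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

Take $a_i$ and $I_i$ from Theorem \ref{thm:flex}. Choose $\eta>0$ and intervals
$[u_i,u_i+\eta]\subset I_i$ for $i=1,\dots,l$. Then
$u_0=\vol M-\sum_{i\ge1}(u_i+\eta)$ is positive. Put
$$\lambda=\min\Big\{\sqrt{2\eta},\ \min_{0\le i\le l}\frac{a_i}4,\
\min_{0\le i\le l}\frac{u_i}{2a_i}\Big\}.$$

Consider balls of capacities less than $\lambda$ and of total volume at most $\vol M$.
Adding finitely many such balls, we may assume that the total volume equals $\vol M$. For
$i=1,\dots,l$ in turn, put unused balls into an $i$th group until its volume $v_i$ first
reaches $u_i$. Each ball has volume less than $\eta$, so $u_i\le v_i<u_i+\eta$. We never
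run out of balls, because $u_0>0$, and those left over form a group of volume
$v_0\ge u_0$.

By Lemma \ref{le:ell} and the choice of $\lambda$, the $i$th group embeds in
$E(2v_i/a_i,a_i)$ for $i=0,\dots,l$. By Theorem \ref{thm:flex}, these ellipsoids embed
disjointly in $M$. \qed

\begin{rk}\rm
Countably infinite families of capacities less than $\lambda/8$ are also covered, if one
adds the fact that packings of a ball by finitely many closed balls are unique up to
isotopy \cite{McD98}. Assume again that the total volume is $\vol M$. Remove balls one at
a time until the rest has volume $c^2/2$ with $c<\lambda$; then $c>\lambda/2$. Every
finite part of the rest embeds in $B(c)$ by Lemma \ref{le:ell}. Hence so does all of it,
by the limit argument in the proof of Lemma \ref{le:quad}. Now apply the theorem to
$B(c)$ and the removed balls.
\end{rk}

{\footnotesize
\begin{thebibliography}{McD11}

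\bibitem[Bir97]{Bir97} P.~Biran, Symplectic packing in dimension 4,
\emph{Geom. Funct. Anal.} 7 (1997), 420--437.

\bibitem[Bir99]{Bir99} P.~Biran, A stability property of symplectic packing,
\emph{Invent. Math.} 136 (1999), 123--155.

\bibitem[Bir01]{Bir01} P.~Biran, Lagrangian barriers and symplectic embeddings,
\emph{Geom. Funct. Anal.} 11 (2001), 407--464.

\bibitem[BSV22]{BSV} M.~S.~Borman, N.~Sheridan and U.~Varolgunes, Quantum cohomology as a
deformation of symplectic cohomology, \emph{J. Fixed Point Theory Appl.} 24 (2022);
arXiv:2108.08391.

\bibitem[BH13]{BH} O.~Buse and R.~Hind, Ellipsoid embeddings and symplectic packing
stability, \emph{Compos. Math.} 149 (2013), 889--902.

\bibitem[BHO16]{BHO} O.~Buse, R.~Hind and E.~Opshtein, Packing stability for symplectic
4-manifolds, \emph{Trans. Amer. Math. Soc.} 368 (2016), 8209--8222; arXiv:1404.4183.

\bibitem[CG19]{CG} D.~Cristofaro-Gardiner, Symplectic embeddings from concave toric
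domains into convex ones, \emph{J. Differential Geom.} 112 (2019), 199--232.

\bibitem[Don96]{Don} S.~K.~Donaldson, Symplectic submanifolds and almost-complex
geometry, \emph{J. Differential Geom.} 44 (1996), 666--705.

\bibitem[Dui80]{Dui} J.~J.~Duistermaat, On global action-angle coordinates,
\emph{Comm. Pure Appl. Math.} 33 (1980), 687--706.

\bibitem[Edt25]{Edt} O.~Edtmair, Packing stability and the subleading asymptotics of
symplectic Weyl laws, arXiv:2509.15390.

\bibitem[Gom95]{Gom} R.~Gompf, A new construction of symplectic manifolds,
\emph{Ann. of Math.} 142 (1995), 527--595.

\bibitem[Gut08]{Gut} L.~Guth, Symplectic embeddings of polydisks,
\emph{Invent. Math.} 172 (2008), 477--489.

\bibitem[Ito14]{Ito14} A.~Ito, Seshadri constants via toric degenerations,
\emph{J. Reine Angew. Math.} 695 (2014), 151--174.

\bibitem[Ito26]{Ito26} A.~Ito, Nagata's conjecture and multipoint Seshadri constants via
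Newton--Okounkov bodies, arXiv:2612.12634.

\bibitem[LMS13]{LMS} J.~Latschev, D.~McDuff and F.~Schlenk, The Gromov width of
4-dimensional tori, \emph{Geom. Topol.} 17 (2013), 2813--2853.

\bibitem[McD91]{McD91} D.~McDuff, Blow ups and symplectic embeddings in dimension 4,
\emph{Topology} 30 (1991), 409--421.

\bibitem[McD98]{McD98} D.~McDuff, From symplectic deformation to isotopy, in
\emph{Topics in symplectic 4-manifolds}, International Press, 1998, 85--99.

\bibitem[McD09]{McD09} D.~McDuff, Symplectic embeddings of 4-dimensional ellipsoids,
\emph{J. Topol.} 2 (2009), 1--22.

\bibitem[McD11]{McD11} D.~McDuff, The Hofer conjecture on embedding symplectic
ellipsoids, \emph{J. Differential Geom.} 88 (2011), 519--532; arXiv:1008.1885.

\bibitem[OAI26]{OAI} OpenAI, Maximal Seshadri constants on arbitrary polarized surfaces,
preprint, September 2026, github.com/openai/math.

\bibitem[Ops07]{Op07} E.~Opshtein, Maximal symplectic packings in $\mathbb P^2$,
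\emph{Compos. Math.} 143 (2007), 1558--1575.

\bibitem[Ops13]{Op13} E.~Opshtein, Singular polarizations and ellipsoid packings,
\emph{Int. Math. Res. Not.} (2013), 2568--2600; arXiv:1011.6358.

\bibitem[PV15]{PV} \'A.~Pelayo and S.~V\~u Ng\d{o}c, Hofer's question on intermediate
symplectic capacities, \emph{Proc. Lond. Math. Soc.} 110 (2015), 787--804.

\bibitem[Sch05]{Sch} F.~Schlenk, \emph{Embedding problems in symplectic geometry},
de Gruyter, 2005.

\bibitem[Tra95]{Tra} L.~Traynor, Symplectic packing constructions,
\emph{J. Differential Geom.} 42 (1995), 411--429.

\end{thebibliography}
}
\end{document}
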